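\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}
\title{An Elementary Proof of the Liu--Viswanath Extremal Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the extremal inequality of Liu and Viswanath,
using only the chain rule, data processing and the spectral theorem.
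The proof does not invoke the entropy-power inequality or Fisher
information, and it needs no compactness argument on distributions.
The conditional version of the inequality, which is the form used for
the vector Gaussian broadcast channel, follows as a corollary by
averaging.
\end{abstract}

\section{Introduction} \label{sec:intro}

Converse theorems for Gaussian multiterminal problems have long rested
on the entropy-power inequality (EPI), stated by Shannon \cite{Shannon}
and proved by Stam \cite{Stam} and Blachman \cite{Blachman}. The model
is Bergmans' converse \cite{Bergmans} for the scalar broadcast channel.
For vector channels the EPI is harder to apply, since it is tight only
for Gaussian vectors with proportional covariance matrices. Weingarten
et al.\ \cite{WSS} overcame this obstacle for the vector broadcast
channel by a technique called \emph{enhancement}. Liu and Viswanath
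\cite{LV} then isolated the entropy inequality behind that result.

Let $\bZ_1$, $\bZ_2$ be Gaussian vectors in $\mathbb{R}^n$ with
strictly positive definite covariance matrices $\bK_{Z_1}$,
$\bK_{Z_2}$, and write $\preceq$ for the positive semidefinite order.
The inequality concerns the optimization problem
\begin{equation} \label{eq:opt}
\begin{array}{ll}
\max_{p(\mathbf{x})} & h(\bX+\bZ_1)-\mu h(\bX+\bZ_2) \\
\mathrm{subject\;to} & \Cov(\bX) \preceq \bS,
\end{array}
\end{equation}
in which $\bX$ is independent of the noises and need not have a
density.

\begin{theorem}[{\cite[Theorem~1]{LV}}] \label{thm:main}
Let $\mu \geq 1$ and $\bS \succeq 0$. Then the maximum in
\eqref{eq:opt} is attained by a Gaussian $\bX$.
\end{theorem}

Several proofs are known. The two in \cite{LV} use the KKT conditions
and enhancement lemmas of \cite{WSS} to set up an auxiliary
optimization problem. The direct proof then applies the EPI and the
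worst additive noise lemma \cite{Ihara,DC}, while the perturbation
proof applies the de Bruijn identity and a matrix Fisher information
inequality. Park et al.\ proposed proofs based on explicit matrix
constructions \cite{PSQ1} and on the calculus of variations
\cite{PSQ2}. Geng and Nair \cite{GN} rotate two independent copies of
a maximizer. Their argument is brief once a maximizer is known to
exist, but existence takes a technical appendix, and the last step
needs a characterization of the Gaussian law or the central limit
theorem. Xu and Chen \cite{XC} avoid enhancement by differentiating
along a path in a product space, and bound the derivative by three
inequalities for Fisher information.

The proof given here is closest to the direct proof of \cite{LV}, but
needs none of the results quoted there. We label a Gaussian channel by
the \emph{inverse of the output covariance matrix} that the best
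Gaussian input produces. In this coordinate the optimality condition
for that input is a linear equation, involving two additions and one
multiplication by $\mu$. Each addition is handled by data processing.
The multiplication is handled by the fact that the entropy per symbol
of a stationary sequence does not increase with its length.

Section~\ref{sec:main} states these three facts as a lemma and deduces
Theorem~\ref{thm:main}. Section~\ref{sec:ram} derives the conditional
version and recalls its use for the broadcast channel, and
Section~\ref{sec:con} concludes. The lemma is proved in
Appendix~\ref{app:gap}. Logarithms are natural and $|\cdot|$ denotes
the determinant. Translations do not affect entropy, so we take $\bX$
and the noises to have zero mean.

\section{Proof of the Main Result} \label{sec:main}

\subsection{The Entropy Gap}

Fix a random vector $\bX$ with finite covariance matrix $\bK_X$, and a
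matrix $\bK \succeq 0$. Call a matrix $\bT \succ 0$ \emph{admissible}
if $\bT^{-1} \succ \bK$, or equivalently if all eigenvalues of
$\bT\bK$ are less than one. Any positive definite matrix below an
admissible one is admissible.

For admissible $\bT$, let $\bZ_T$ be a zero-mean Gaussian vector with
covariance matrix $\bT^{-1}-\bK$, independent of $\bX$. This noise
turns a Gaussian input of covariance $\bK$ into an output of
covariance $\bT^{-1}$. We compare $\bX$ with that input through the
\emph{entropy gap}
\begin{equation} \label{eq:gap}
\delta(\bT) := h(\bX+\bZ_T)-\frac{1}{2}\log\left|2\pi e\,\bT^{-1}\right|.
\end{equation}
The gap is finite, because $h(\bX+\bZ_T)$ lies between $h(\bZ_T)$ and
the entropy of a Gaussian vector with the covariance of $\bX+\bZ_T$.

\begin{lemma} \label{lemma:gap}
Let $\bT \succ 0$ and $\bM \succeq 0$.
\begin{enumerate}
\item If $\bT+\bM$ is admissible and $\bM\bK=0$, then
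$\delta(\bT) \leq \delta(\bT+\bM)$.
\item If $\bT+\bM$ is admissible, then
$\delta(\bT+\bM) \leq \delta(\bT)+\frac{1}{2}\Tr\left(\bM(\bK_X-\bK)\right)$.
\item If $\mu \geq 1$ is rational and $\mu\bT$ is admissible, then
$\delta(\mu\bT) \leq \mu\,\delta(\bT)$.
\end{enumerate}
\end{lemma}

\emph{Proof.} See Appendix~\ref{app:gap}. \hfill $\square$

\subsection{Proof of Theorem \ref{thm:main}}

A Gaussian input with covariance matrix $\bK$ gives the objective in
\eqref{eq:opt} the value
\[
g(\bK) := \frac{1}{2}\log\left|2\pi e(\bK+\bK_{Z_1})\right|
-\frac{\mu}{2}\log\left|2\pi e(\bK+\bK_{Z_2})\right|.
\]
We must therefore show that $\Cov(\bX) \preceq \bS$ implies
\begin{equation} \label{eq:goal}
h(\bX+\bZ_1)-\mu h(\bX+\bZ_2) \leq \max_{0 \preceq \bK \preceq \bS} g(\bK).
\end{equation}

\emph{Step 1: Reduction to rational $\mu$ and $\bS=\bI$.} Fix $\bX$,
and suppose that \eqref{eq:goal} holds for the pairs
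$(\mu_j,\bS+\bI/j)$, where $\mu_j \geq 1$ are rationals tending to
$\mu$. A subsequence of the maximizing matrices converges to a matrix
between $0$ and $\bS$. Since $g$ is continuous in $(\mu,\bK)$,
\eqref{eq:goal} follows for $(\mu,\bS)$. So we may assume that $\mu$
is rational and $\bS \succ 0$. Multiplying $\bX$, $\bZ_1$, $\bZ_2$ by
$\bS^{-1/2}$ shifts both sides of \eqref{eq:goal} by the same
constant, so we may also assume that $\bS=\bI$.

\emph{Step 2: The best Gaussian input.} From now on let $\bK$ maximize
$g$ over $0 \preceq \bK \preceq \bI$, and set
$\bT_i := (\bK+\bK_{Z_i})^{-1}$ for $i=1,2$. The gradient of $2g$ at
$\bK$ is $\bT_1-\mu\bT_2$. Split it into its positive and negative
parts,
\begin{equation} \label{eq:split}
\bT_1-\mu\bT_2 = \bB_+-\bB_-, \qquad \bB_+,\bB_- \succeq 0, \qquad \bB_+\bB_-=0,
\end{equation}
and let $\boldsymbol{\Pi}$ be the orthogonal projection onto the range
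of $\bB_+$. The segment from $\bK$ to $\boldsymbol{\Pi}$ is feasible,
so the derivative of $g$ at $\bK$ along it is nonpositive:
\[
0 \geq \Tr\left((\bB_+-\bB_-)(\boldsymbol{\Pi}-\bK)\right)
= \Tr\left(\bB_+(\bI-\bK)\right)+\Tr(\bB_-\bK).
\]
A product of two positive semidefinite matrices has nonnegative trace,
and the trace is zero only if the product is zero. Hence
\begin{equation} \label{eq:slack}
\bB_-\bK=0 \qquad \mbox{and} \qquad \bB_+\bK=\bB_+.
\end{equation}

\emph{Step 3: Comparison of the two channels.} Define $\delta$ with
this $\bK$. The matrices $\bT_1$, $\bT_2$ are admissible, and their
noises have the laws of $\bZ_1$, $\bZ_2$. By \eqref{eq:split} we may
write
\[
\bT^* := \bT_1+\bB_- = \mu\bT_2+\bB_+ .
\]
This matrix is admissible because $\bT^*\bK=\bT_1\bK$, and hence so is
$\mu\bT_2 \preceq \bT^*$. Applying the three parts of
Lemma~\ref{lemma:gap} in order, and using \eqref{eq:slack}, we get
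\begin{align*}
\delta(\bT_1) \;\leq\; \delta(\bT^*)
&\;\leq\; \delta(\mu\bT_2)+\tfrac{1}{2}\Tr\left(\bB_+(\bK_X-\bI)\right) \\
&\;\leq\; \mu\,\delta(\bT_2)+\tfrac{1}{2}\Tr\left(\bB_+(\bK_X-\bI)\right).
\end{align*}
By the definition \eqref{eq:gap}, this says that
\begin{equation} \label{eq:affine}
h(\bX+\bZ_1)-\mu h(\bX+\bZ_2) \leq g(\bK)+\tfrac{1}{2}\Tr\left(\bB_+(\bK_X-\bI)\right)
\end{equation}
for every $\bX$ with finite covariance. If $\bK_X \preceq \bI$, the
trace is nonpositive and \eqref{eq:goal} follows. \hfill $\square$

\medskip

We comment on where the ingredients come from. The matrices $\bB_\pm$
are the Lagrange multipliers of \cite{WSS,LV} up to a factor of two;
the normalization $\bS=\bI$ makes them explicit. The matrix $\bT^*$
describes the enhanced first receiver of those papers, and parts~1
and~2 of Lemma~\ref{lemma:gap} correspond to the data processing and
worst noise steps of \cite{LV}. The coordinate $\bT$ is implicit in
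\cite{XC}, where the effective noise follows the segment from $\bT_1$
to $\bT_2$. Part~3 is equivalent to a special case of Lieb's form of
the EPI \cite{Lieb}. We prove it by exchangeability, the idea behind
Han's inequality \cite{Han} and behind the strong data processing
inequality of Kamath and Nair \cite{KN} for sums of i.i.d.\ variables.
What is new is the reduction of the theorem to these three properties
of one function. It removes the auxiliary problem and the enhancement
lemmas, and it leaves only a case of the EPI that the chain rule can
prove.

\section{Ramifications of the Main Result} \label{sec:ram}

\subsection{The Conditional Case}

The bound \eqref{eq:affine} is affine in $\bK_X$, so it can be
averaged. This gives \cite[Theorem~8]{LV}, whose proof was only
indicated there; see also \cite{GN}. Let $\Cov(\bX|U)$ denote the
conditional covariance matrix averaged over $U$.

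\begin{corollary} \label{cor:cond}
Let $\mu \geq 1$, and let $(U,\bX)$ be independent of the noises with
$\Cov(\bX|U) \preceq \bS$. Then
\[
h(\bX+\bZ_1|U)-\mu h(\bX+\bZ_2|U) \leq \max_{0 \preceq \bK \preceq \bS} g(\bK).
\]
\end{corollary}

\emph{Proof.} As in Step~1, assume that $\mu$ is rational and
$\bS=\bI$. For almost every $u$, the law of $\bX$ given $U=u$ has
finite covariance, so it satisfies \eqref{eq:affine}. The matrices
$\bK$ and $\bB_+$ do not depend on $u$. Averaging over $u$ turns the
trace into $\Tr\left(\bB_+(\Cov(\bX|U)-\bI)\right) \leq 0$.
\hfill $\square$

\subsection{The Vector Gaussian Broadcast Channel}

We recall from \cite[Section~4.1]{LV} how the corollary is used. Let
the receivers observe $\bY_i=\bX+\bZ_i$, with
$\mathbb{E}[\bX\bX^t] \preceq \bS$. For $\mu \geq 1$, the
K\"orner--Marton outer bound \cite{Marton} limits $R_1+\mu R_2$ to the
supremum over $(U,\bX)$ of
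\begin{multline*}
I(\bX;\bY_1|U)+\mu I(U;\bY_2) \\
= \left[h(\bY_1|U)-\mu h(\bY_2|U)\right]+\mu h(\bY_2)-h(\bZ_1).
\end{multline*}
Corollary~\ref{cor:cond} bounds the bracket, and $h(\bY_2)$ is largest
for a Gaussian input of covariance $\bS$. Therefore
\[
R_1+\mu R_2 \leq \max_{0 \preceq \bK \preceq \bS}
\left\{\frac{1}{2}\log\frac{|\bK+\bK_{Z_1}|}{|\bK_{Z_1}|}
+\frac{\mu}{2}\log\frac{|\bS+\bK_{Z_2}|}{|\bK+\bK_{Z_2}|}\right\}.
\]
Dirty-paper coding attains this bound \cite{WSS}. Exchanging the two
receivers gives the rest of the capacity region.

\section{Concluding Remarks} \label{sec:con}

Each hypothesis of Theorem~\ref{thm:main} is matched by one elementary
fact. Data processing for mutual information accounts for the
constraint $\bK \succeq 0$, data processing for relative entropy for
the constraint $\bK \preceq \bS$, and the decrease of entropy per
symbol for the condition $\mu \geq 1$. The only derivative taken is
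that of a log-determinant, and the only limit is the
finite-dimensional one in Step~1.

\appendix

\section{Proof of Lemma \ref{lemma:gap}} \label{app:gap}

\emph{Parts 1 and 2.} Evaluating the Gaussian terms gives two
expressions for the gap:
\begin{align}
\delta(\bT) &= I(\bX;\bX+\bZ_T)+\tfrac{1}{2}\log|\bI-\bT\bK|, \label{eq:MI} \\
\delta(\bT) &= \tfrac{1}{2}\Tr\left(\bT(\bK_X-\bK)\right)
-D\left(\bX+\bZ_T \,\middle\|\, \mathcal{N}(0,\bT^{-1})\right). \label{eq:KL}
\end{align}
The first uses $h(\bZ_T)=\frac{1}{2}\log|2\pi e(\bT^{-1}-\bK)|$. The
second uses that $\bX+\bZ_T$ has zero mean and covariance matrix
$\bT^{-1}+\bK_X-\bK$.

Adding independent Gaussian noise of covariance
$\bT^{-1}-(\bT+\bM)^{-1} \succeq 0$ takes $\bX+\bZ_{T+M}$ to
$\bX+\bZ_T$, and takes $\mathcal{N}(0,(\bT+\bM)^{-1})$ to
$\mathcal{N}(0,\bT^{-1})$. By data processing, the mutual information
in \eqref{eq:MI} and the relative entropy in \eqref{eq:KL} are both at
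least as large at $\bT+\bM$ as at $\bT$. Part~2 now follows from
\eqref{eq:KL}. Part~1 follows from \eqref{eq:MI}, where the
determinant is unchanged because $\bM\bK=0$.

\medskip

\emph{Part 3.} Write $\mu=m/k$ with integers $1 \leq k \leq m$, and
put $\bSigma := k\bT^{-1}$. Then $\bY := \bX+\bZ_{\mu T}$ is $\bX$
plus noise of covariance $\bSigma/m-\bK$. Let $\bG_1,\ldots,\bG_m$ be
i.i.d.\ $\mathcal{N}(0,\bSigma)$ and independent of
$(\bX,\bZ_{\mu T})$. Using a bar with index $\ell$ for the average of
the first $\ell$ terms of a sequence, define
\[
\bV_j := \bY+\bG_j-\overline{\bG}_m, \qquad j=1,\ldots,m.
\]
We claim that for $1 \leq \ell \leq m$,
\begin{equation} \label{eq:key}
h(\bV_1,\ldots,\bV_\ell)-h(\bG_1,\ldots,\bG_\ell)
= h(\overline{\bV}_\ell)-h(\overline{\bG}_\ell)
= \delta(\ell\,\bSigma^{-1}).
\end{equation}

For the first equality, apply to both $\ell$-tuples the invertible
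linear map that lists the average and the first $\ell-1$ deviations
from it. The deviations are the same for both tuples, namely
$\bR=(\bG_j-\overline{\bG}_\ell)_{j<\ell}$. Deviations of a Gaussian
sample are independent of its average, so $\bR$ is independent of
$(\bY,\overline{\bG}_\ell,\overline{\bG}_m)$, and hence of
$\overline{\bV}_\ell=\bY+\overline{\bG}_\ell-\overline{\bG}_m$. Thus
$h(\bR)$ and the Jacobian cancel in the difference.

For the second equality, note that $\overline{\bG}_\ell$ has
covariance $\bSigma/\ell$ and $\overline{\bG}_\ell-\overline{\bG}_m$
has covariance $\bSigma/\ell-\bSigma/m$. So $\overline{\bV}_\ell$ is
$\bX$ plus independent Gaussian noise of covariance
$\bSigma/\ell-\bK$, as the definition \eqref{eq:gap} requires. This
proves \eqref{eq:key}, and shows that all the entropies in it are
finite.

The sequence $\bV_1,\ldots,\bV_m$ is exchangeable and conditioning
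reduces entropy, so
\[
h(\bV_{j+1}|\bV_1,\ldots,\bV_j) \leq h(\bV_{j+1}|\bV_2,\ldots,\bV_j)
= h(\bV_j|\bV_1,\ldots,\bV_{j-1}).
\]
By the chain rule, $h(\bV_1,\ldots,\bV_\ell)/\ell$ is the average of
the first $\ell$ terms of this nonincreasing sequence, so it is
nonincreasing in $\ell$. Since $h(\bG_1,\ldots,\bG_\ell)/\ell$ is
constant, \eqref{eq:key} shows that $\delta(\ell\,\bSigma^{-1})/\ell$
is nonincreasing as well. Comparing $\ell=m$ with $\ell=k$ gives
$\delta(\mu\bT)/m \leq \delta(\bT)/k$, which is part~3.
\hfill $\square$

\end{document}
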